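\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{2ex}{-0.5ex}%
 {\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\newtheoremstyle{dfn}{1em}{3pt}{}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{lem*}{Lemma}
\theoremstyle{dfn}
\newtheorem*{rem*}{Remark}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Hen}{\mathrm{Hen}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\DD}{\mathbb{D}}
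\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Log}{\mathcal{L}og}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{Finiteness of nearby cycles for arithmetic
$\mathscr{D}$-modules via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of Abe's theorem that the nearby and vanishing
 cycles of a holonomic arithmetic $\mathscr{D}$-module are holonomic.
 The number of representations of the inertia group which occur is
 bounded in terms of a single holonomic module, built from the exterior
 product of the given module with its dual.
\end{abstract}

\section*{Introduction}
This paper gives a new proof of the finiteness theorem for nearby and
vanishing cycles of arithmetic $\mathscr{D}$-modules, due to Abe
\cite[Theorem 2.2]{Ab}. Let $(S,s,\eta)$ be a strict henselian trait,
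$\pi\colon X\to S$ a morphism of finite type, and $\FF$ a holonomic
module on $X$. Following Beilinson \cite{Be}, Abe and Caro \cite{AC2}
constructed the unipotent nearby and vanishing cycles of $\FF$. The full
ones, $\Psi_\pi(\FF)$ and $\Phi_\pi(\FF)$, are the inductive limits of
the unipotent ones over the finite, generically \'etale covers of $S$.
They are thus defined as Ind-objects, and the theorem says that they are
holonomic.

Abe's proof is modeled on Deligne's in the $\ell$-adic theory
\cite[Th\'eor\`eme 3.2]{De}. It starts with relative dimension zero,
where it uses Kedlaya's semistable reduction theorem and a computation
with logarithmic isocrystals. The induction step projects $X$ to an
affine line and changes the trait, which gives finiteness away from
closed points. These points are then controlled by compactifying $X$ and
pushing forward to $S$. We need none of these steps.

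Let us explain the idea. If a representation $V$ of a finite group $G$
has $c$ non-zero isotypic components, then $(V\otimes V^\vee)^G$ has
dimension at least $c$. Now let $V$ be the unipotent nearby cycles
computed on a Galois cover of $S$ with group $G$. Although $V$ grows
with the cover, $G$-invariants descend to $S$, so one may hope to bound
$c$ by something independent of the cover. Let $A$ be the restriction of
$\FF$ to $X_\eta$, and let $j$ be the inclusion of the generic fiber of
$X\times_SX$. We show that the fixed holonomic module
\[
 j_!(A\boxtimes_\eta\DD A)
\]
contains a direct sum of $c$ non-zero submodules. The inclusion is the
connecting homomorphism of one localization triangle, and it is
injective for reasons of degree. So $c$ is bounded, and the inductive
limit is reached at a finite stage.

The inclusion is a weak form of the K\"unneth formula for nearby cycles,
due to Gabber in the $\ell$-adic theory (see
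\cite[Th\'eor\`eme 4.7]{Il} and \cite[\S5]{BB}). The closest earlier use
of duality for finiteness that we know is by Hansen and Scholze
\cite{HS}. They recover the constructibility of \'etale nearby cycles
from the dualizability criterion of Lu and Zheng \cite{LZ}, and we owe
to these works the idea of pairing an object with its dual on
$X\times_SX$. Dualizability requires a K\"unneth \emph{isomorphism}. Our
observation is that an injection suffices, and that the injection is
formal.

Like \cite{Ab}, we take as given the six functors and the unipotent
functors, without which the theorem cannot be stated. Kedlaya's theorem
enters these foundations, but we make no further use of it. From
\cite{Ab} we take only the definitions. In \S\ref{sec:hol} we list the
standard facts we use and prove two routine lemmas. We recall the
functors in \S\ref{sec:cyc}, and prove the theorem in \S\ref{sec:fin}.

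\section{Holonomic modules}
\label{sec:hol}
\subsection{}
The framework is that of \cite{Ab}. Let $k$ be a perfect field of
characteristic $p>0$, and $R$ a complete discrete valuation ring of
mixed characteristic with residue field $k$, to which a power of
Frobenius lifts. Let $K$ be its fraction field and $L$ an algebraic
extension of $K$. For $Y$ separated of finite type over $k$, we write
$D(Y)$ for the category of holonomic complexes with coefficients in $L$
\cite{A}. The symbols $D^{\leq0}$, $D^{\geq0}$, $\HH^n$ refer to the
holonomic t-structure, whose heart is $\Hol(Y)$.

A \emph{scheme} will be a noetherian $k$-scheme
$Y=\varprojlim Y_\lambda$, where the $Y_\lambda$ form a filtered system
of separated $k$-schemes of finite type with affine \'etale transition
maps. We call the $Y_\lambda$ \emph{models} of $Y$. By definition,
$D(Y)$ is the $2$-inductive limit of the $D(Y_\lambda)$, so finitely
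many objects and morphisms always descend to a model. \'Etale pull-back
is t-exact and commutes with the six functors. Hence the t-structure,
$\otimes$, the dual functor $\DD$, pull-backs, and push-forwards along
morphisms of finite type all pass to the limit.

Suppose that the scheme $T$ is the spectrum of a field or of a discrete
valuation ring. As $T$ is regular and $k$ is perfect, we may shrink its
models so that they are affine and smooth, all of the same dimension
$d_T$. For a trait $S$ with closed point $s$ and generic point $\eta$,
we have
\begin{equation}
 \label{dim}
 d_S=d_\eta=d_s+1.
\end{equation}

\subsection{}
\label{coef}
When $L/K$ is finite, a holonomic module with coefficients in $L$ is one
with coefficients in $K$ together with an action of $L$. In general one
takes the $2$-inductive limit over the finite subextensions
\cite[\S1.4, 2.4.14]{A}. Extension of scalars and forgetting the action
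are exact and faithful. They commute with push-forwards, pull-backs, and
tensor product with objects defined over $K$, hence with all the
constructions of \S\ref{sec:cyc}. These constructions also commute with
restriction to open subschemes. So, to check that a complex obtained
from them is holonomic, or that a morphism is invertible, we may work on
an affine scheme with $L=K$. \emph{In the rest of this section, $L=K$.}

\subsection{}
\label{facts}
We use freely the formal properties of the six functors: adjunctions,
base change, the projection formula, localization triangles and duality
\cite[\S1.1]{A}. We also use the following facts on quasi-projective
$k$-schemes. (Statements made in \cite{AC} with Frobenius structures
extend to $\Hol$ by d\'evissage, see \cite[\S1]{AC2}.)
\begin{enumerate}
 \item[(a)] $\DD$ is an anti-equivalence of $\Hol(Y)$. If $A$ and $B$
   are holonomic on $Y$ and $Y'$, then
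   $A\boxtimes B:=\pr_1^*A\otimes\pr_2^*B$ is holonomic on
   $Y\times_kY'$ \cite[\S1.3, in particular 1.3.3]{AC}.
 \item[(b)] If $f$ is affine and quasi-finite, then $f_!$ and $f_*$ are
   t-exact, and so $f^*$ is right t-exact \cite[1.3.13]{AC}. If $f$ is
   a universal homeomorphism, then $f^*$ and $f_*$ are inverse
   equivalences \cite[1.3.12]{AC}. In particular, nilpotents may be
   ignored.
 \item[(c)] If $Z$ is smooth of pure dimension $n$, the objects coming
   from overconvergent isocrystals form a subcategory
   $\Sm(Z)\subset\Hol(Z)[-n]$. These \emph{smooth} objects are stable
   under $\otimes$ and under pull-back between smooth schemes, and
   $\DD$ preserves $\Sm(Z)[n]$. Any holonomic module on $Z$ restricts
   to an object of $\Sm(U)[n]$ on some dense open $U$
   \cite[1.1.3 (12), \S1.3]{A}. It thus has a rank at each generic
   point, additive in exact sequences and invariant under \'etale
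   pull-back.
 \item[(d)] If $h$ is a finite \'etale Galois cover with group $G$ and
   $A$ is holonomic, then $A\xrightarrow{\sim}(h_*h^*A)^G$. Indeed,
   this can be checked after applying the faithful exact functor $h^*$,
   and then base change reduces it to a split cover.
\end{enumerate}
In the next two lemmas, $T$ is the spectrum of a field or of a discrete
valuation ring, and $Y$, $Y'$ are affine $T$-schemes of finite type.

\begin{lem}
 \label{summands}
 For $Q\in\Hol(Y)$ there is an integer $u(Q)$ such that $Q$ contains no
 direct sum of more than $u(Q)$ non-zero submodules.
\end{lem}
\begin{proof}
 We use noetherian induction, and may assume $Y$ reduced and non-empty.
 By \ref{facts} (c), some irreducible open $U\subset Y$ has a smooth
 model, of dimension $n$ say, on which $Q=E[n]$ with $E$ smooth.

 A non-zero submodule $M$ of $Q|_U$ has positive generic rank.
 Otherwise, pass to a connected model on which $M$ is defined. After
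 shrinking it, $M=\iota_*M_0$ with $M_0\neq0$, where $\iota$ is the
 inclusion of a smooth closed subscheme of dimension $<n$. Duality and
 adjunction give a non-zero map $\iota^*\DD(E[n])\to\DD M_0$. This is
 impossible, since the source lies in $D^{\leq-1}$ by \ref{facts} (c).

 Therefore, in a direct sum contained in $Q$, at most $\mathrm{rk}(E)$
 summands are non-zero on $U$. The others lie in $i_*\HH^0i^!Q$, where
 $i$ is the inclusion of $Y\setminus U$, and the induction hypothesis
 applies to $\HH^0i^!Q$.
\end{proof}

\subsection{}
\label{exact}
For $A\in D(Y)$ and $B\in D(Y')$, we put
\[
 A\boxtimes_TB:=(\pr_1^*A\otimes\pr_2^*B)[-d_T]\in D(Y\times_TY').
\]
The second part of the next lemma is the usual dimension count
(cf.\ \cite[\S4.2]{BBD}).

\begin{lem*}
 Let $A$ and $B$ be holonomic.
 \begin{enumerate}
  \item[\upshape(i)] We have $A\boxtimes_TB\in D^{\geq0}$.
  \item[\upshape(ii)] If $T$ is the spectrum of a field, then
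    $A\boxtimes_TB$ is holonomic.
 \end{enumerate}
\end{lem*}
\begin{proof}
 Replace everything by models, so that $T$ is smooth and connected of
 dimension $d=d_T$.

 (i) We have $A\boxtimes_TB=\delta^*(A\boxtimes B)[-d]$, where
 $\delta\colon Y\times_TY'\to Y\times_kY'$ is a base change of the
 diagonal of $T$. Locally, $\delta$ is a composite of $d$ closed
 immersions, each defined by one equation. Let $i$ be such an immersion.
 Its open complement $j$ is an affine morphism, so the triangle
 $j_!j^*\to\mathrm{id}\to i_*i^*\xrightarrow{+1}$ and \ref{facts} (b)
 give $i^*D^{\geq a}\subset D^{\geq a-1}$. We conclude by
 \ref{facts} (a).

 (ii) Stratify $Y$ by smooth connected affine subschemes $Z$ such that
 $A|_Z$ is an iterated extension of objects $E[m]$ with $E$ smooth and
 $m\geq\dim Z$. This is possible by \ref{facts} (b) and (c). Stratify
 $Y'$ by subschemes $Z'$ in the same way for $B$. Since the original $T$
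 maps to the generic point of the model, we may shrink the model until
 all strata are flat over it. Stratify each $Z\times_TZ'$ by smooth
 connected affine subschemes $W$. Then $(A\boxtimes_TB)|_W$ is an
 iterated extension of objects $E[m]$ with $E$ smooth and
 \[
  m\geq\dim Z+\dim Z'-d\geq\dim W,
 \]
 so it lies in $D^{\leq0}$. By the localization triangles and
 \ref{facts} (b), so does $A\boxtimes_TB$.
\end{proof}

\section{Nearby and vanishing cycle functors}
\label{sec:cyc}
From here on, $(S,s,\eta)$ is a strict henselian trait with uniformizer
$t$, and $\pi\colon X\to S$ is of finite type. For any scheme over a
trait, $i$ and $j$ denote the inclusions of its special and generic
fibers.

\subsection{}
\label{unip}
We recall Beilinson's construction \cite{Be}, as carried out in
\cite[\S2]{AC2}. It is performed on a model, using the function $t$. Let
$\Log^n$ be the pull-back by $t$ of the unipotent isocrystal on
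$\mathbb{G}_{\mathrm m}$ with basis $1,\log t,\dots,(\log t)^{n-1}$. For
$A\in\Hol(X_\eta)$, the formula
\[
 i_*\Psi^\un(A)=\varinjlim_n\Ker\bigl(j_!(A\otimes\Log^n)\to
 j_*(A\otimes\Log^n)\bigr)
\]
defines a holonomic module $\Psi^\un(A)$ on $X_s$
\cite[Lemma 2.4]{AC2}. The same construction provides
$\Xi(A)\in\Hol(X)$ and functorial exact sequences
\[
 0\to j_!A\to\Xi(A)\to i_*\Psi^\un(A)\to0,\qquad
 0\to i_*\Psi^\un(A)\to\Xi(A)\to j_*A\to0.
\]
The composite $i_*\Psi^\un(A)\to\Xi(A)\to i_*\Psi^\un(A)$ is the
monodromy operator $N$, which is nilpotent. Inside $\Xi(A)$, its kernel
is $i_*\Psi^\un(A)\cap j_!A$, and its cokernel is
$\Xi(A)/(i_*\Psi^\un(A)+j_!A)$. Hence we have
\begin{equation}
 \label{kercoker}
 i_*\Ker N\hookrightarrow j_!A,\qquad
 j_*A\twoheadrightarrow i_*\Coker N.
\end{equation}

For $\FF\in\Hol(X)$ and $A=j^*\FF$, one puts
$\Psi^\un(\FF):=\Psi^\un(A)$, and $i_*\Phi^\un(\FF)$ is the only
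cohomology object of the complex $j_!A\to\Xi(A)\oplus\FF\to j_*A$. The
subcomplex $\Xi(A)\to j_*A$ has quotient $j_!A\to\FF$, whence a
functorial exact sequence
\begin{equation}
 \label{four}
 0\to\HH^{-1}i^*\FF\to\Psi^\un(\FF)\to\Phi^\un(\FF)\to\HH^0i^*\FF\to0.
\end{equation}
All of this is built from $j_!$, $j_*$ and $\otimes\,\Log^n$. It
therefore commutes with \'etale pull-back and, by \ref{facts} (b) and
the projection formula, with finite push-forward.

\subsection{}
\label{full}
Fix a separable closure of $k(\eta)$. Let $\Hen(S)$ be the directed set
of normalizations $h\colon S'\to S$ of $S$ in its finite subextensions.
Each $(S',s',\eta')$ is a strict henselian trait, $h$ is finite,
$h_\eta\colon\eta'\to\eta$ is \'etale, and $h_s\colon s'\to s$ is purely
inseparable. We keep the same letters for base changes of these
morphisms.

Let $\FF\in\Hol(X)$. Then $h^*\FF$ is holonomic. Indeed, by \ref{coef}
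we may take $X$ affine and $L=K$. We have $h^*\FF\in D^{\leq0}$ by
\ref{facts} (b). The shifted unit object $K_{S'}[d_S]$ is holonomic, so
$h^*\FF=\FF\boxtimes_SK_{S'}[d_S]$ lies in $D^{\geq0}$ by Lemma
\ref{exact}. We may therefore put
\[
 \Psi_{S'}:=h_{s*}\Psi^\un(h^*\FF)\cong\Psi^\un(h_*h^*\FF),\qquad
 \Phi_{S'}:=h_{s*}\Phi^\un(h^*\FF)\cong\Phi^\un(h_*h^*\FF).
\]
The adjunction maps make these into inductive systems, and the functors
of \cite[1.9]{Ab} are
\[
 \Psi_\pi(\FF):=\varinjlim_{S'\in\Hen(S)}\Psi_{S'},\qquad
 \Phi_\pi(\FF):=\varinjlim_{S'\in\Hen(S)}\Phi_{S'}
 \qquad\text{in }\mathrm{Ind}\,\Hol(X_s).
\]
The definition in \cite{Ab} leaves us free to choose the function with
which each term is formed. We use $t$ for all of them, and never need to
compare two choices.

\section{Finiteness theorem}
\label{sec:fin}

\begin{thm}
 \label{main}
 For every $\FF\in\Hol(X)$ there is $S_1\in\Hen(S)$ such that
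 $\Psi_{S_1}\to\Psi_{S'}$ and $\Phi_{S_1}\to\Phi_{S'}$ are isomorphisms
 for all $S'\in\Hen(S)$ over $S_1$. In particular, $\Psi_\pi$ and
 $\Phi_\pi$ send $\Hol(X)$ to $\Hol(X_s)$.
\end{thm}

Since $X$ is quasi-compact and $\Hen(S)$ is directed, \ref{coef} allows
us to assume that $X$ is affine and $L=K$. We do so until the end of the
proof. The following lemma is the key step.

\begin{lem}
 \label{key}
 Let $A,B\in\Hol(X_\eta)$ and $M,M'\in\Hol(X_s)$. Any two injections
 $i_*M\hookrightarrow j_!A$ and $i_*M'\hookrightarrow j_!B$ induce an
 injection
 \[
  i_*(M\boxtimes_sM')\hookrightarrow j_!(A\boxtimes_\eta B)
 \]
 in $\Hol(X\times_SX)$. It is compatible with isomorphisms of all the
 data, including those which act non-trivially on the $k$-scheme $S$.
\end{lem}
\begin{proof}
 Both sides are holonomic by Lemma \ref{exact} (ii). Put
 $\overline A:=j_!A/i_*M$ and $\overline B:=j_!B/i_*M'$. These modules
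 extend $A$ and $B$. Since $i^*j_!=0$, we have
 $i^*\overline A\cong M[1]$ and $i^*\overline B\cong M'[1]$. By
 \eqref{dim}, the complex $P:=\overline A\boxtimes_S\overline B$
 satisfies
 \[
  j^*P\cong A\boxtimes_\eta B,\qquad i^*P\cong(M\boxtimes_sM')[1].
 \]
 So the triangle $j_!j^*P\to P\to i_*i^*P\xrightarrow{+1}$ gives an
 exact sequence
 \[
  \HH^{-1}P\to i_*(M\boxtimes_sM')\to j_!(A\boxtimes_\eta B),
 \]
 and $\HH^{-1}P=0$ by Lemma \ref{exact} (i). In each of the three
 triangles used, the boundary map is determined by the other two maps
 \cite[1.1.10]{BBD}. This gives the compatibility.
\end{proof}

Fix $\FF\in\Hol(X)$, and put
\[
 A:=j^*\FF,\qquad Q:=j_!(A\boxtimes_\eta\DD A)\in\Hol(X\times_SX).
\]
If $S'\in\Hen(S)$ is Galois with group $G$, then $G$ acts on
$\Psi_{S'}$. The primitive central idempotents of $K[G]$ split
$\Psi_{S'}$ into isotypic components. Let $c(S')$ be the number of
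non-zero ones.

\begin{prop}
 \label{bound}
 We have $c(S')\leq u(Q)$ for every Galois $S'\in\Hen(S)$.
\end{prop}
\begin{proof}
 Put $X':=X\times_SS'$, $A':=h_\eta^*A$ and
 $V:=\Psi^\un(A')\in\Hol(X_{s'})$. The group $G$ acts on $X'$, and $A'$
 is equivariant. The action fixes $t$, and it is trivial on $X_{s'}$
 because $s'\to s$ is purely inseparable. So $G$ acts on $V$, commuting
 with $N$, and the maps \eqref{kercoker} for $A'$ are equivariant. As
 $h_{s*}$ is an equivalence and $h_{s*}V=\Psi_{S'}$, the module $V$ is
 the direct sum of $c(S')$ non-zero isotypic components $V_\rho$, each
 stable under $N$.

 For each $\rho$, let $M_\rho=N^mV_\rho$ be the last non-zero term of
 the sequence $V_\rho\supset NV_\rho\supset N^2V_\rho\supset\cdots$. It
 is killed by $N$, and $N^m$ makes it a quotient of $V_\rho/NV_\rho$.
 Thus $M:=\bigoplus_\rho M_\rho$ is, equivariantly, both a submodule of
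 $\Ker N$ and a quotient of $\Coker N$. The first map of
 \eqref{kercoker} and the dual of the second give equivariant injections
 \[
  i_*M\hookrightarrow j_!A',\qquad i_*\DD M\hookrightarrow j_!\DD A'.
 \]
 Lemma \ref{key}, applied over $S'$, yields an equivariant injection
 \[
  i_*(M\boxtimes_{s'}\DD M)\hookrightarrow
  j_!(A'\boxtimes_{\eta'}\DD A')\cong
  j_!h_\eta^*(A\boxtimes_\eta\DD A)
 \]
 on $X'\times_{S'}X'=(X\times_SX)\times_SS'$. Apply the exact functor
 $h_*=h_!$ and take $G$-invariants. By \ref{facts} (d), the right-hand
 side becomes $Q$. Keeping only the diagonal summands on the left, we
 obtain
 \[
  \bigoplus_\rho i_*h_{s*}(M_\rho\boxtimes_{s'}\DD M_\rho)^G
  \hookrightarrow Q.
 \]

 It remains to see that no summand is zero. The restriction of
 $M_\rho\boxtimes_{s'}\DD M_\rho$ to the diagonal is a shift of
 $M_\rho\otimes\DD M_\rho$. Let
 $\mathrm{ev}\colon M_\rho\otimes\DD M_\rho\to\omega$ be the evaluation
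 map to the dualizing complex of $X_{s'}$. It is non-zero, being adjoint
 to the identity of $\DD M_\rho$. It is $G$-invariant, since $g\in G$
 acts on $\DD M_\rho$ by $\DD(g^{-1})$. So the idempotent
 $e:=|G|^{-1}\sum_gg$ satisfies
 $\mathrm{ev}\circ e=\mathrm{ev}\neq0$. Hence $e$ is non-zero on
 $M_\rho\boxtimes_{s'}\DD M_\rho$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\mbox{}\\
Let $S''\to S'$ be a transition map in $\Hen(S)$, with $S''$ Galois over
$S$, and put $H:=\Gal(\eta''/\eta')$. By \ref{facts} (d) and the
additivity of $\Psi^\un$, we have
\begin{equation}
 \label{inv}
 \Psi_{S'}\xrightarrow{\sim}(\Psi_{S''})^H.
\end{equation}
Since Galois covers are cofinal, all the transition maps of the system
$(\Psi_{S'})$ are injective. If $S'$ is also Galois over $S$, then $H$
is normal, and \eqref{inv} identifies $\Psi_{S'}$ with the sum of the
isotypic components of $\Psi_{S''}$ on which $H$ acts trivially. So
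$c(S')\leq c(S'')$, and equality implies $\Psi_{S'}=\Psi_{S''}$.

By Proposition \ref{bound}, there is a Galois $S_1$ for which $c(S_1)$
is maximal. Then $\Psi_{S_1}\to\Psi_{S'}$ is an isomorphism for every
$S'$ over $S_1$ which is Galois over $S$. By injectivity, the same holds
for every $S'$ over $S_1$.

Finally, the adjunction map
$i^*\FF\to i^*h_*h^*\FF\cong h_{s*}h_s^*i^*\FF$ is an isomorphism by
\ref{facts} (b). So \eqref{four}, applied to $h_*h^*\FF$, is an exact
sequence of inductive systems
\[
 0\to\HH^{-1}i^*\FF\to\Psi_{S'}\to\Phi_{S'}\to\HH^0i^*\FF\to0
\]
whose outer terms are constant. By the five lemma,
$\Phi_{S_1}\to\Phi_{S'}$ is an isomorphism as well.
\qed

\begin{rem*}
 The proof never computes a nearby cycle, which is why it needs no local
 monodromy theorem. For the same reason it does not show that
 $\Psi_{\mathrm{id}}$ preserves the generic rank. That is a separate
 result of Abe \cite[Proposition 1.10]{Ab}, on which finiteness turns
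 out not to depend.
\end{rem*}

\end{document}
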